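\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\V}{{\cal V}}
\newcommand{\F}{{\cal F}}
\newcommand{\M}{{\cal M}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{Band Tail of a Hole in the Heisenberg Antiferromagnet\\
beyond the N\'eel Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-hole spectral weight of the $t-J$ model for $J\to0$ is studied rigorously near the Nagaoka energy, for two chains and for hypercubic lattices, with the Heisenberg antiferromagnet itself as the spin background. The method is an operator bound built from the total spins of a hierarchy of nested blocks. At any temperature $T>0$ the density of states reaches the Nagaoka energy, and the weight within $\eps$ of it is $\exp[-(\nu+o(1))V(\eps)]$. Here $V(\eps)\propto\eps^{-d/2}$ is an explicit volume and $T\nu$ is the free energy per site needed to polarize the antiferromagnet. In the ground state the weight is at most $\exp[-cV(\eps)\sqrt{\ln(1/\eps)}\,]$ for every momentum. Thus quantum fluctuations suppress the tail below any Lifshitz law, an effect which the N\'eel state misses.
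\end{abstract}
\maketitle

The motion of one hole in a quantum antiferromagnet (QAF) is a basic problem in the theory of doped Mott insulators. It is often made tractable by replacing the QAF with the classical N\'eel state. It is then natural to ask whether this replacement gives the right spectral weight at the lowest energies, at least in the limit of vanishing exchange.

Here we keep the quantum background and consider the $t-J$ model
\begin{equation}
H_{tJ}=-t\sum_{<i,j>,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+h.c.)
+J\sum_{<i,j>}\Big({\bf S}_i\cdot{\bf S}_j-\tfrac14n_in_j\Big),
\end{equation}
with double occupancy excluded and $t=1$. The lattice is either the two chain (2C) ladder, with $d=1$ and coordination number $z=3$, or ${\mathbb Z}^d$ with $d\ge2$ and $z=2d$. Without holes $H_{tJ}=-JK$, where $K=\sum_e(1-P_e)/2$ and $P_e$ exchanges the two spins of the bond $e$. We let $J\to0$ at fixed $\beta=J/T$, so that the exchange selects the background and the hole then moves by hopping alone. The average $\langle\cdot\rangle$ is any thermodynamic limit of the states $e^{\beta K}/\Tr e^{\beta K}$ on periodic boxes. For the ground state, $\beta\to\infty$ is taken first. The hole energy is bounded below by the Nagaoka (NK) energy $e_F=-z$ \cite{nagaoka}.

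Brinkman and Rice (BR) \cite{br} summed the retraceable paths of the hole. They also argued that, for N\'eel and random spins, rare ferromagnetic regions add band tails of the Lifshitz type \cite{lifshitz} which extend to $e_F$. The Lanczos study of Zhong, Sorella and Parola \cite{zsp} gave evidence for such a tail on the N\'eel state, vanishing non-analytically at $e_F$. A resummation of paths \cite{mhv} pointed instead to a higher band edge. Other backgrounds have been treated in infinite dimension or by truncated path expansions \cite{other}.

The closest rigorous result is that of Feldheim and Sodin \cite{fs}, for a hole among distinguishable particles at infinite temperature and $d\ge2$. They proved that the weight within $\eps$ of the edge lies between $e^{-C\eps^{-d/2}\ln(1/\eps)}$ and $e^{-c\eps^{-d/2}}$. For a particle in a classical random medium, sharp coefficients follow from the work of Donsker and Varadhan \cite{dv,pf}. Both approaches need paths of positive weight, whereas in a QAF the averages of spin permutations have either sign. The probability of a fully polarized cube in a QAF was bounded by Crawford, Ng and Starr \cite{cns}, but it does not determine the tail. A low energy state of the hole also has unpolarized components, and these may overlap far better with the QAF.

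In this work we control those components and obtain the tail in the QAF itself. Let $N_k(\eps)$ be the integral of the spin-summed spectral weight $A(k,\omega)$ over $e_F\le\omega\le e_F+\eps$, and let $N(\eps)$ be its average over $k$. Define
\begin{equation}
V(\eps)=v_d\,\eps^{-d/2},\qquad
\nu(\beta)=\lim_{\Lambda}\,|\Lambda|^{-1}\ln\Tr e^{\beta K_\Lambda},
\end{equation}
where $K_\Lambda$ contains the bonds inside the box $\Lambda$. For $d\ge2$, $V(\eps)$ is the volume of the ball whose lowest Dirichlet eigenvalue is $\eps$. Thus $v_2=\pi j_0^2\simeq18.17$, with $j_0$ the first zero of the Bessel function $J_0$. For the 2C case $v_1=2\pi$. Since the polarized state has zero energy, $T\nu$ is the free energy per site needed to polarize the QAF. We prove that {\em for every $0\le\beta<\infty$ and every $k$}
\begin{equation}
\lim_{\eps\to0}\frac{\ln N(\eps)}{V(\eps)}=-\nu(\beta),\qquad
\limsup_{\eps\to0}\frac{\ln N_k(\eps)}{V(\eps)}\le-\nu(\beta).
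\label{thermal}
\end{equation}
Moreover, {\em in the ground state, for all $k$ and all small $\eps$,}
\begin{equation}
N(\eps),\ N_k(\eps)\ \le\ \exp\Big[-c\,V(\eps)\sqrt{\ln(1/\eps)}\,\Big].
\label{ground}
\end{equation}
The constant $c>0$ depends only on the lattice, and (\ref{ground}) holds uniformly for $\beta\ge\sqrt{\ln(1/\eps)}$.

It is convenient to leave the removed spin on the empty site, as a spectator which travels with the hole. A one-hole state is then a function $\psi(x)$ of the hole position, with values in the spin space of the undoped lattice. After the sign change $(-1)^x$, which only shifts $k$, the hopping hamiltonian measured from $e_F$ is the operator $0\le H\le2z$ with quadratic form
\begin{equation}
\E(\psi)=\sum_{e=xy}\|\psi(y)-P_e\psi(x)\|^2 .
\end{equation}
The matrix elements $f(H)_{xy}$ are spin operators, and
\begin{equation}
\int f\,dN=\langle f(H)_{00}\rangle,\qquad
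\int f\,dN_k=\sum_xe^{ik\cdot x}\langle f(H)_{x0}\rangle .
\end{equation}
Below, $C$ and $c$ are positive constants depending on the lattice, with further dependences shown by subscripts. The symbol $o(1)$ refers to $\eps\to0$. A cube $B$ has side $\ell$ and $m$ sites; in the 2C case it consists of $\ell$ consecutive rungs.

The spins of a set $A$, with total spin $S_A$, contain $M_A=|A|/2-S_A$ magnons. These operators commute for nested or disjoint sets, and
\begin{equation}
0\le M_{A'}-M_A\le|A'\setminus A|\qquad(A\subset A').
\label{mono}
\end{equation}
The exchange $P_e$ commutes with $M_A$ unless $e$ leaves $A$. If $e$ leaves $A$ from the site $x$, then $P_e$ still conserves $M_{A\setminus x}$, so that by (\ref{mono})
\begin{equation}
P_e=P_e^{(-1)}+P_e^{(0)}+P_e^{(1)},\qquad\|P_e^{(s)}\|\le1,
\label{tri}
\end{equation}
where $P_e^{(s)}$ changes $M_A$ by $s$.

For a given $\psi$ put $\phi_x=\|\psi(x)\|$ and $g_e=(\phi_x+\phi_y)\|\psi(y)-P_e\psi(x)\|$. Then
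\begin{equation}
\sum_e(\phi_x-\phi_y)^2\le\E,\qquad
|\phi_x^2-\phi_y^2|\le g_e,\qquad
\sum_eg_e\le C\|\psi\|\,\E^{1/2}.
\label{basic}
\end{equation}
We write $\phi^2(B)$ and $g(B)$ for the sums over the sites and over the bonds inside $B$. A section of $B$ is obtained by fixing one of the $d$ long coordinates. Summing along lines perpendicular to it gives
\begin{equation}
\phi^2({\rm section})\le\Gamma_B\equiv\phi^2(B)/\ell+g(B).
\label{trace}
\end{equation}

We first show that magnons repel the hole. For every cube with $\ell\ge5$,
\begin{equation}
\sum_{x\in B}\langle\psi(x)|M_B-2|\psi(x)\rangle\le C\,m\,\ell\,g(B).
\label{repel}
\end{equation}
This is a one-hole version of the bound on the energy of a ferromagnet by its total spin \cite{cgs}. The product form of $g_e$ will allow us to sum it over many length scales.

To prove (\ref{repel}), let $\xi(x)=\phi_x\psi(x)$, so that $\|\xi(y)-P_e\xi(x)\|\le g_e$. If a closed path from $x$ produces the permutation $P$, then $\|(1-P)\xi(x)\|$ is at most the sum of $g_e$ along the path. By Wilson's theorem \cite{wilson}, on a rectangular board with all sides at least 2, other than the $2\times2$ board, closed paths produce every even permutation of the remaining sites. Let $a,b\in B\setminus x$ be within distance 2 of $x$. Using a subcube of side 5, we obtain a path of bounded length which produces a 3-cycle $P$ moving $a$ and $b$. For three spins 1/2, a vector fixed by a 3-cycle is fully symmetric, and hence $\|(1-P_{ab})\xi\|\le(2/\sqrt3)\|(1-P)\xi\|$. We may therefore allow such local exchanges as moves, along with hops. Each move made with the hole at $x$ causes an error of at most $C\bar g(x)$, where $\bar g(x)$ sums $g_e$ over the bonds of $B$ within a fixed distance of $x$.

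Choose a neighbor $x'\in B$ of $x$, and let $v\in B'=B\setminus\{x,x'\}$. Walk the hole along the shortest path from $x$ to $v$ which changes the coordinates in order, stopping one step before $v$. After each hop, use at most one local exchange to put the spin that started at $x'$ on the site just vacated by the hole. At the end exchange this spin with the one at $v$, and undo all the earlier moves. The net result is $P_{x'v}$, so
\[
\langle\psi(x)|1-P_{x'v}|\psi(x)\rangle\le\|(1-P_{x'v})\xi(x)\|\le C\sum_{y\in{\rm path}}\bar g(y).
\]
On the other hand,
\[
\sum_{v\in B'}(1-P_{x'v})=\frac{|B'|}2-2\,{\bf S}_{x'}\cdot{\bf S}_{B'}\ge M_{B'}\ge M_B-2 .
\]
Each site lies on at most $Cm\ell$ of the paths labelled by $(x,v)$. Summing over $x$ and $v$ gives (\ref{repel}).

We now construct the hierarchy of blocks. Fix $0<\gamma<1/4$, and then $\delta>0$ small enough depending on $\gamma$. Put $L=\lfloor\frac1{16}\log_2(1/\eps)\rfloor$, $\eta=\delta/L$, and
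\begin{equation}
\ell_0=\lceil\eps^{-3/8}\rceil,\qquad
w_j=\lceil\eta\ell_{j-1}\rceil,\qquad
\ell_j=2\ell_{j-1}+2w_j\qquad(1\le j\le L).
\end{equation}
For small $\eps$ we have $\eta\ell_j/3\le w_j\le\eta\ell_j$ and $\ell_L=O(\eps^{-7/16})$. In particular $\ell_L^2\eps\to0$ and $\ell_0^{-3}=o(\eps)$.

A block $B$ of level $j$ is a cube of side $\ell=\ell_j$. For $1\le r\le w=w_j$, let $B^r$ be the concentric cube obtained by removing $r$ outer layers. We call $B^w$ the core and $B\setminus B^w$ the rim. A box $\Lambda\ni0$ is tiled by blocks of level $L$, and each core of level $j\ge2$ is tiled by $2^d$ blocks of level $j-1$. Any two sets $B^r$ are nested or disjoint, so all the $M_{B^r}$ commute. Moreover, {\em each bond leaves at most one of these sets}. For the time being the hole is confined to $\Lambda$, that is $\psi=0$ outside, and the corresponding operator is $H_\Lambda$.

Let $I$ be any set of blocks. Suppose that every $\psi(x)$ lies in the subspace where $M_{B^1}\ge\delta m/4$ for all $B\in I$. Then (\ref{mono}) and (\ref{repel}) give
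\begin{equation}
\phi^2(B)\le C_\delta\,\ell\,g(B),\qquad\Gamma_B\le C_\delta\,g(B)\qquad(B\in I).
\label{active}
\end{equation}
These bounds add up with no loss in the number of levels:
\begin{equation}
X\equiv\sum_{B\in I}\frac{\phi^2(B)}{\ell^2}\le C_\delta\E,\qquad
Y\equiv\sum_{B\in I}\frac{g(B)}{\ell}\le C_\delta\E .
\label{hardy}
\end{equation}
Indeed $Y=\sum_e\rho_eg_e$, where $\rho_e=\sum1/\ell$ runs over the blocks of $I$ containing $e$. The sides at least double from one level to the next, so $\rho_e^2\le4\sum1/\ell^2$. The Schwarz inequality then yields $Y^2\le CX\E$, while $X\le C_\delta Y$ by (\ref{active}). This proves (\ref{hardy}).

Set $V_0=(1-\gamma)V(\eps)$. We call $I$ {\em blocking} if, at some level $j$, the blocks not in $I$ have total volume less than $V_0$. For a blocking $I$ and $\psi$ as above, we claim that
\begin{equation}
\E(\psi)\ge(1+\gamma/d)\,\eps\,\|\psi\|^2 .
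\label{fk}
\end{equation}
We may assume $\|\psi\|=1$ and $\E\le2\eps$. Let $A$ be the union of the level-$j$ blocks not in $I$. Its complement in $\Lambda$ consists of blocks of $I$ and of rims. By (\ref{hardy}), the former carry a weight of at most $\ell_L^2X=o(1)$. A rim is covered by $2dw$ sections. By (\ref{basic}) and (\ref{trace}), the rims of all levels carry at most $CL\eta(1+\ell_L\E^{1/2})\le C\delta$. Hence $\phi^2$ has weight at most $C\delta$ outside $A$.

For $d\ge2$, let $u$ be the multilinear interpolation of $\phi$. Then $\int|\nabla u|^2\le\E$, and $u$ differs by $O(\E^{1/2})$ in $L^2$ from the step function defined by $\phi$. So, with $\kappa=C\delta^{1/2}$, the norm of $u$ is at most $\kappa$ outside the cells of $A$ and at least $1-\kappa$ inside. Take $s^2=\kappa/V_0$. The function $u_s=(u-s)_+$ is nonzero on a volume $V'\le(1+\kappa)V_0$, and its norm is at least $1-\kappa-\sqrt\kappa$. The Faber--Krahn inequality $\int|\nabla u_s|^2\ge(v_d/V')^{2/d}\int u_s^2$ now gives
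\[
\E\ge(1-C\delta^{1/4})(1-\gamma)^{-2/d}\,\eps ,
\]
which implies (\ref{fk}) for small $\delta$. In the 2C case the same argument applies on the line to $(\phi_{x,1}^2+\phi_{x,2}^2)^{1/2}$, with a length equal to half the volume.

We next turn (\ref{fk}) into an exponential bound, by the method of Agmon and of Combes and Thomas \cite{agmon}. Let $\chi(y)$ be 1 for $y\le\delta$, 0 for $y\ge2\delta$, and linear in between. The ferromagnetic volume at level $j$ and the weight $G$ are defined by
\begin{equation}
\V_j=\sum_{B\ {\rm of\ level}\ j}\frac mw\sum_{r=1}^{w}\chi\Big(\frac{M_{B^r}}m\Big),\qquad
\Phi=\alpha\delta\sum_{j=1}^L(V_0-\V_j)_+,\qquad G=e^\Phi ,
\label{weight}
\end{equation}
where $0<\alpha\le1$ will be chosen below. Because of the average over $r$, a hop of the hole changes $\Phi$ by at most $\alpha/w$. It does not change $\Phi$ at all inside a well polarized block.

To use (\ref{hardy}) we introduce a partition of unity. Let $\vartheta_B$ be the function of $M_{B^1}/m$ which is 0 below $\delta/4$, $\pi/2$ above $\delta/2$, and linear in between. Put
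\[
\Theta_I=\prod_{B\in I}\sin\vartheta_B\prod_{B\notin I}\cos\vartheta_B,\qquad
\sum_I\Theta_I^2=1,\qquad
\E'=\sum_I\E(\Theta_I\psi).
\]
Equations (\ref{active}) and (\ref{hardy}) apply to each $\Theta_I\psi$, and so does (\ref{fk}) when $I$ is blocking.

The difference $\E'-\E$ is the usual localization error \cite{ims}. Only a bond leaving some $B^1$ contributes to it. For such a bond, $\sum_I\Theta_IP_e\Theta_I$ is obtained from (\ref{tri}) by multiplying $P_e^{(\pm1)}$ by $\cos\Delta\vartheta_B$, where $|\Delta\vartheta_B|\le2\pi/(\delta m)$. The endpoints of these bonds lie in $4d$ sections of $B$. Using (\ref{basic}), (\ref{trace}) and $m\ge\ell$, we find
\begin{equation}
|\E'-\E|\le C_\delta\sum_B\frac{\Gamma_B}{m^2}
\le C_\delta\Big(\frac{\|\psi\|^2}{\ell_0^3}+\frac{\E}{\ell_0}\Big)
=o(\eps)\|\psi\|^2+o(1)\,\E .
\label{imserr}
\end{equation}

The effect of the weight is given by the identity
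\begin{equation}
{\rm Re}\,\langle\psi|GH_\Lambda G^{-1}|\psi\rangle
=\E(\psi)-2\,{\rm Re}\sum_{e=xy}\langle\psi(y)|T_e|\psi(x)\rangle ,
\label{conj}
\end{equation}
with $T_e=\frac12(GP_eG^{-1}+G^{-1}P_eG)-P_e$. This operator vanishes unless $e$ leaves some $B^r$. In that case
\[
T_e=\sum_{s=\pm1}(\cosh\Delta_s\Phi-1)\,P_e^{(s)},\qquad\|T_e\|\le2(\alpha/w)^2 ,
\]
where $\Delta_s\Phi$ is the change of $\Phi$ under $P_e^{(s)}$. This change is zero unless $M_{B^r}>\delta m-1$ both before and after the hop. By (\ref{mono}) we thus have $T_e=Q_BT_eQ_B$, where $Q_B$ projects on $M_{B^1}\ge\delta m/2$. Note that $Q_B\le\sin^2\vartheta_B=\sum_{I\ni B}\Theta_I^2$.

For each of the $w$ values of $r$, the bonds leaving $B^r$ have their endpoints in $4d$ sections of $B$. By (\ref{trace}), (\ref{active}), (\ref{hardy}) and $w\ge\eta\ell/3$, the last term of (\ref{conj}) is bounded in modulus by
\begin{equation}
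C\sum_I\sum_{B\in I}\frac{\alpha^2}{w}\,\Gamma_B(\Theta_I\psi)
\le C_\delta\frac{\alpha^2}{\eta}\sum_IY(\Theta_I\psi)
\le C_\delta\frac{\alpha^2}{\eta}\,\E' .
\label{cost}
\end{equation}
We choose $\alpha=c_\delta/\sqrt L$ so that this is at most $\delta\E'$.

Suppose now that $I$ is not blocking. On the range of $\Theta_I$, every block $B\notin I$ has $M_{B^r}\le M_{B^1}\le\delta m/2$ for all $r$. Hence $\V_j\ge V_0$ at every level, and $\Phi=0$. Let $U$ be $2\eps$ times the projector on $\Phi=0$. Combining (\ref{fk}) for the blocking sets with (\ref{imserr})--(\ref{cost}), we get for small $\delta$ and $\eps$
\begin{equation}
{\rm Re}\;G(H_\Lambda+U)G^{-1}\ge\eps_2\equiv\Big(1+\frac\gamma{2d}\Big)\eps .
\label{accretive}
\end{equation}
Consequently $\|Ge^{-s(H_\Lambda+U)}G^{-1}\|\le e^{-s\eps_2}$ for $s\ge0$.

Let $\Pi$ be the spectral projector of $H_\Lambda$ on $[0,\eps]$, and let $\psi=\Pi\psi$. Then $e^{-s(H_\Lambda+U)}e^{sH_\Lambda}\psi\to0$ as $s\to\infty$. Integrating its derivative gives
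\[
\psi=\int_0^\infty e^{-s(H_\Lambda+U)}\,U\,e^{sH_\Lambda}\psi\,ds .
\]
Since $GU=U$, it follows that $\|G\psi\|\le2\eps\|\psi\|/(\eps_2-\eps)$. Thus $\|G\Pi\|\le4d/\gamma$, or
\begin{equation}
\Pi\le(4d/\gamma)^2\,e^{-2\Phi}.
\label{agmon}
\end{equation}

If $\V_j<(1-2\gamma)V(\eps)$ at every level, then $\Phi\ge\alpha\delta L\gamma V(\eps)$, and $\alpha L$ is of order $\sqrt{\ln(1/\eps)}$. Otherwise, at some level at least $n=\lceil(1-2\gamma)V(\eps)/m\rceil$ blocks contribute to $\V_j$. By (\ref{mono}) the core $D$ of each of them has $M_D\le2\delta m\le3\delta|D|$. Let $\F$ denote any family of $n$ cores of one level, and let $Q_\F$ project on $M_D\le3\delta|D|$ for all $D\in\F$. The cores of a family are pairwise non-adjacent, have side at least $\eps^{-3/8}$, and have total volume at least $(1-3\gamma)V(\eps)$. We arrive at the operator bound
\begin{equation}
\Pi_{00}\le C_\gamma\Big[e^{-c_{\gamma,\delta}V(\eps)\sqrt{\ln(1/\eps)}}+\sum_\F Q_\F\Big].
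\label{main}
\end{equation}
No property of the spin background has been used so far.

To pass to the infinite lattice, take $n_0=\lceil\eps^{-d-3}\rceil$. Let $p(E)$ be twice the probability of at most $n_0(1+\gamma/2)\eps/(2z)$ successes in $n_0$ independent trials of probability $E/(2z)$. This is a polynomial of degree at most $n_0$, with $0\le p\le2$ on $[0,2z]$. By Hoeffding's inequality, $p\ge1$ on $[0,\eps]$ and $p\le2\exp(-c_\gamma\eps^{-d-1})$ on $[(1+\gamma)\eps,2z]$. Positivity of $p(H)$ and translation invariance give $|\langle p(H)_{x0}\rangle|\le\langle p(H)_{00}\rangle$. Both $N(\eps)$ and $N_k(\eps)$ are therefore at most $Cn_0^d\langle p(H)_{00}\rangle$.

In the last expression $H$ can be replaced by $H_\Lambda$, with $\Lambda$ of side $O(n_0)$, and we apply (\ref{main}) at the energy $(1+\gamma)\eps$. The number of families is at most $L\max_j|\Lambda|^{n}=e^{o(V(\eps))}$. Hence
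\begin{equation}
N(\eps),\ N_k(\eps)\le e^{o(V(\eps))}\Big[e^{-c_{\gamma,\delta}V(\eps)\sqrt{\ln(1/\eps)}}+\max_\F\langle Q_\F\rangle\Big],
\label{reduced}
\end{equation}
where each family has total volume at least $(1-C\gamma)V(\eps)$.

We now apply this result to the Heisenberg antiferromagnet. From here on $\ell$ and $m$ refer to a core $D$ of the family $\F$, and $\M=\sum_{D\in\F}M_D$. On a large periodic box write $K=K_0+K_\partial$, where $K_\partial$ contains the $b\le Cnm/\ell$ bonds leaving the cores. Then $K_0$ commutes with $\M$. For $h>0$ and $0<u\le\beta<\infty$ we claim that
\begin{equation}
\langle e^{-uh\M}\rangle\le\exp\big(3ub\,e^{uh/2}\big)
\left[\frac{\Tr e^{\beta(K_D-hM_D)}}{\Tr e^{\beta K_D}}\right]^{nu/\beta},
\label{back}
\end{equation}
with the traces taken on a single core.

To see this, let $\Omega(s)=e^{-sh\M}e^{sK}$. It satisfies
\[
\Omega'(s)=\big(K_0-h\M+e^{-sh\M}K_\partial e^{sh\M}\big)\,\Omega(s),
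\]
and by (\ref{tri}) the last operator in the bracket has norm at most $3be^{sh}$. We expand in that operator and use H\"older's inequality for Schatten norms. With $q=2\beta/u$ this gives
\[
\|\Omega(u/2)\|_q^2\le\exp\big(3ub\,e^{uh/2}\big)\big[\Tr e^{\beta(K_0-h\M)}\big]^{u/\beta}.
\]
A second use of H\"older's inequality gives
\[
\Tr e^{-uh\M}e^{\beta K}=\|\Omega(u/2)\,e^{(\beta-u)K/2}\|_2^2
\le\|\Omega(u/2)\|_q^2\,\big[\Tr e^{\beta K}\big]^{1-u/\beta}.
\]
Finally $\Tr e^{\beta K}\ge\Tr e^{\beta K_0}$, because $K_\partial\ge0$, and the traces involving $K_0$ factorize. This proves (\ref{back}) uniformly in the size of the periodic box.

A multiplet with $M$ magnons has a highest weight state with exactly $M$ down spins, and only a bond touching a down spin can be a singlet. Hence $K_D\le zM_D$. There are at most $\binom mM$ such multiplets, each of dimension at most $m+1$. We will also use $\langle Q_\F\rangle\le e^{3\delta nm\,uh}\langle e^{-uh\M}\rangle$.

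At fixed $0<\beta<\infty$ take $u=\beta$ and $h=z+s/\beta$, with $s=\delta^{-1/2}$. The numerator in (\ref{back}) is at most $(m+1)(1+e^{-s})^m$, and the denominator is $e^{m(\nu+o(1))}$. Therefore
\begin{equation}
\langle Q_\F\rangle\le\exp\Big\{-nm\big[\nu(\beta)-3\delta(\beta z+s)-e^{-s}-o(1)\big]\Big\}.
\label{qthermal}
\end{equation}
At $\beta=0$ the state factorizes, and the same bound follows directly from $\langle e^{-s\M}\rangle$. Inserting (\ref{qthermal}) in (\ref{reduced}), and letting $\eps$, $\delta$ and $\gamma$ tend to zero in this order, we obtain the upper bounds in (\ref{thermal}).

At low temperature take instead $h=z$ and $u=\sqrt{\ln(1/\eps)}\le\beta$. The numerator in (\ref{back}) is at most $2^m$. With the N\'eel state as a trial state, the denominator is at least $\exp[\beta m(z/4-C/\ell)]$. Thus
\begin{equation}
\langle Q_\F\rangle\le\exp\Big\{-u\,nm\Big[\frac z4-3\delta z-\frac{\ln2}\beta-\frac{Ce^{uz/2}}\ell\Big]\Big\}.
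\end{equation}
The last two terms in the bracket vanish as $\eps\to0$, since $\ell\ge\eps^{-3/8}$. The estimate is uniform in $\beta\ge u$, and so it also holds in the ground state. With $\gamma$ and $\delta$ small and fixed, (\ref{reduced}) now gives (\ref{ground}).

It remains to prove the lower bound in (\ref{thermal}), for which we use $Z(\tau)=\int e^{-\tau y}dN(y)$. Let $B$ be a lattice ball (an interval of rungs in the 2C case) of volume $V(\eps)(1+o(1))$. Its lowest Dirichlet eigenvalue is $\lambda_B=\eps(1+o(1))$, with normalized eigenfunction $\varphi$. Let $1_B$ project on the hole being in $B$. On a periodic box, translation invariance and the Golden--Thompson inequality \cite{gt} give, for any $\mu>0$,
\[
\Tr\big[e^{\beta K-\mu(1-1_B)}e^{-\tau H}\big]\ge\Tr e^{\beta K-\tau H-\mu(1-1_B)} ,
\]
where the left side tends to $|B|\,Z(\tau)\,\Tr e^{\beta K}$ as $\mu\to\infty$.

We bound the right side by Peierls' inequality. As orthonormal trial states we take the hole in the state $\varphi$, all spins of $B$ up, and the outside spins in any eigenstate of $K_{B^c}$. In each of them $H$ has mean $\lambda_B$, and the mean of $K$ is at least the eigenvalue of $K_{B^c}$. Since $K\le K_B+K_{B^c}+|\partial B|$, we get
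\begin{equation}
Z(\tau)\ge\frac{e^{-\tau\lambda_B-\beta|\partial B|}}{|B|\,\Tr e^{\beta K_B}} .
\label{lower}
\end{equation}
This passes to the infinite lattice, because the power series of $(e^{-\tau H})_{00}$ has local terms and converges uniformly in norm.

The rest is the standard Tauberian argument \cite{pf}. Choose $\tau=\nu d\,V(\eps)/(2\eps)$, so that the strictly convex function $R(y)=\tau y+\nu V(y)$ has its minimum at $y=\eps$. Then (\ref{lower}) reads $Z(\tau)\ge e^{-(1+o(1))R(\eps)}$. By the upper bound already proved, the energies with $|y-\eps|>\gamma\eps$ contribute at most $e^{-(1+c_\gamma)R(\eps)}$ to $Z(\tau)$. Hence, for small $\eps$,
\[
N\big((1+\gamma)\eps\big)\ge\tfrac12\,e^{\tau(1-\gamma)\eps}Z(\tau)\ge e^{-(1+C\gamma)\nu V(\eps)} .
\]
Letting $\gamma\to0$ completes the proof of (\ref{thermal}).

It is instructive to compare with the N\'eel background, where the BR argument is easily made precise. The matrix elements of $e^{-\tau H}$ are nonnegative in the Ising basis, so confining the hole to a cube $B$ centered at the origin can only decrease $Z(\tau)$. The confined problem has an eigenstate with the hole in its lowest Dirichlet mode $\varphi$ and the spins of $B$ polarized along $x$. Its weight in the initial state is $2^{-|B|}\varphi(0)^2$. Optimizing $B$, and using (\ref{ground}) for the QAF, we find for large $\tau$
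\begin{equation}
-\ln Z_{\text{N\'eel}}(\tau)\le C\,\tau^{d/(d+2)},\qquad
-\ln Z_{\rm QAF}(\tau)\ge c\,\tau^{d/(d+2)}(\ln\tau)^{1/(d+2)} .
\end{equation}
The two backgrounds therefore differ in the order of growth of the exponent, and not only in a coefficient.

At $T=0$ our result is only an upper bound. We have not proved that the weight is nonzero arbitrarily close to $e_F$, nor that the square root in (\ref{ground}) is optimal. The square root comes from the rims, which must be thin ($\eta\sim1/L$) to leave room for the finer blocks. A spiral with wavevector $\sqrt\eps$ overlaps a product of singlets by a power of $\eps$ per site. This suggests, without proving it, that the true factor is $\ln(1/\eps)$. At $T>0$ the lower bound concerns the density of states, and for individual momenta we have only the upper bound.

In summary, we have studied the band tail of one hole in the Heisenberg antiferromagnet without approximating either the paths of the hole or the spin background. At every $T>0$ the band edge is exactly the NK energy. The density of states has an essential singularity there, with
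\[
\ln N(\eps)\sim-2\pi\,\nu\,\sqrt{t/\eps}\quad(\text{2C}),\qquad
\ln N(\eps)\sim-\pi j_0^2\,\nu\,t/\eps\quad(\text{square lattice}).
\]
The coefficient $\nu$ is fixed by the free energy of the undoped magnet. It equals $\ln2$ for random spins and is at least $zJ/(4T)$, so it diverges on cooling. In the ground state the spectral weight at every momentum lies below any law $\exp(-C\eps^{-d/2})$ near the NK energy.

\end{document}
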